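\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{singletheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathscr{G}}
\newcommand{\Tri}{\mathscr{T}}
\newcommand{\Hex}{\mathscr{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hm}{\mathbb{H}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\0}{\bm{0}}

\begin{document}

\title[Minimal harmonic measure: a short proof]{A short proof of the estimate for minimal harmonic measure on 2D lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal{M}_n(\G)$ be the infimum of the positive values taken by the harmonic measure of an $n$-point set, where $\G$ is the square, triangular or hexagonal lattice. Cai, Procaccia and Zhang proved that
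\[
[\lambda(\G)]^{-n+c\sqrt n}\le \mathcal{M}_n(\G)\le[\lambda(\G)]^{-n+C\sqrt n}
\]
with an explicit $\lambda(\G)$. We give a short proof of both bounds on all three lattices. The main step is a Harnack inequality for a lattice with $n$ vertices deleted. It follows from a logarithmic energy estimate and the formula for the angle sum of a polygon.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns how small the harmonic measure of a vertex can be in a set of given cardinality. We work on the square lattice $\Z^2$, the triangular lattice $\Tri$ and the hexagonal lattice $\Hex$.

We begin with the definitions. Let $\G$ be one of these lattices, with vertex set $V$, drawn in the plane with edges of length one and a vertex at the origin $\0$. Let $\{S_t\}_{t\ge0}$ be the simple random walk on $\G$, with law $\Prob_x$ when started at $x$, and put $\tau_A:=\inf\{t\ge0:S_t\in A\}$. The walk is recurrent, and the harmonic measure of a finite set $A$ at $y\in A$ is
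\[
\Hm_A(y):=\lim_{|x|\to\infty}\Prob_x(S_{\tau_A}=y).
\]
The existence of the limit is classical; see for instance \cite[Theorem 2.1.3]{Law}. Our subject is the quantity
\[
\mathcal{M}_n(\G):=\inf\{\Hm_A(y):\ |A|=n,\ y\in A,\ \Hm_A(y)>0\}.
\]

Upper bounds on harmonic measure, such as Kesten's discrete Beurling estimate \cite{Kes}, have long been used in the study of growth models. Lower bounds for arbitrary, possibly disconnected, sets are more recent. Calvert, Ganguly and Hammond \cite{CGH} needed them for the Harmonic Activation and Transport model, and proved $\mathcal{M}_n(\Z^2)\ge e^{-Cn\log n}$. They also constructed a spiral whose innermost point has harmonic measure $(2+\sqrt3)^{-2n+o(n)}$, and conjectured that this rate is optimal. Cai, Kozma, Procaccia and Zhang \cite{CKPZ} obtained $\mathcal{M}_n(\Z^2)\ge e^{-Cn}$ by showing that some vertex can always be removed at the price of a bounded factor. The conjecture was then proved by Cai, Procaccia and Zhang in the following stronger form.

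\begin{singletheorem}[{\cite[Theorem 1]{CPZ}}]\label{thm}
There are constants $C_1>c_1>0$ such that, for $\G\in\{\Z^2,\Tri,\Hex\}$ and all large enough $n$,
\[
[\lambda(\G)]^{-n+c_1\sqrt n}\le\mathcal{M}_n(\G)\le[\lambda(\G)]^{-n+C_1\sqrt n}.
\]
Here $\lambda(\Z^2)=(2+\sqrt3)^2$, $\lambda(\Tri)=3+2\sqrt2$ and $\lambda(\Hex)=\big(\frac{3+\sqrt5}{2}\big)^3$.
\end{singletheorem}

Our contribution is a simpler proof of Theorem \ref{thm}.

\begin{remark}
The only earlier proof known to us is that of \cite{CPZ}. Its lower bound uses three rounds of removals, the main estimate of \cite{CKPZ}, and a route for the walk assembled from a vacant sector and from loops around ``interlocked clusters''. Here there is one removal lemma, and no route is constructed. No result of \cite{CKPZ,CPZ,CGH} is used. The two random walk estimates that we quote are the asymptotics of the potential kernel and the Harnack inequality in a disc.
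\end{remark}

\textbf{Equivalent definition of $\mathcal{M}_n$.} By vertex-transitivity, $\mathcal{M}_n(\G)$ is the infimum of $\Hm_A(\0)$ over
\[
\mathcal{A}_n:=\{A\subset V:\ \0\in A,\ |A|=n,\ \Hm_A(\0)>0\}.
\]

\textbf{Statements about constants.} The letters $C$ and $c$ denote positive constants that depend only on the lattice and may change from line to line. The same dependence is allowed in $O(\cdot)$. Numbered constants are fixed.

\section{Proof outline of Theorem \ref{thm}}

The upper bound comes from a long tunnel of width one, as in \cite{CGH,CPZ}. We fold the tunnel back and forth instead of winding it into a spiral, so that one description in coordinates covers all three lattices. The lower bound has two parts.

\textbf{Reduce to a set of polynomial diameter.} If a wide empty annulus centered at $z\in A$ separates $z$ from $\0$, then deleting $z$ multiplies $\Hm_A(\0)$ by at most $4<\lambda(\G)$. When no such vertex is left, the set has diameter at most $n^C$. This reduction is due to \cite{CPZ}, and goes back to the observation that a remote point takes about half of the harmonic measure \cite[Section 2.5]{Law}. In \cite{CPZ} whole subsets are deleted. Deleting one vertex at a time shortens both the removal estimate and the diameter bound.

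\textbf{Prove a Harnack inequality outside the set.} Let $\Omega$ be the infinite component of $V\setminus A$, and let $u$ be the probability of first hitting $A$ at $\0$. A summation by parts bounds an energy of $\ln u$ on $\Omega$ by the number of edges from $\Omega$ to $A$. To convert this into a bound on the oscillation of $\ln u$, we weight the edges of $\Omega$ so that each level of $\ln u$ is crossed by total weight at least one.

The weights are supplied by the faces of the plane graph $\Omega$. The boundary walk of a face is closed, so it crosses a level at least twice or not at all. Each of its steps therefore needs weight only $\frac12$, and the number of steps is given exactly by the angle sum. This produces the constant $\lambda(\G)$. By strict convexity, an edge traversed once costs less than half as much as an edge traversed twice. By the isoperimetric inequality there are many edges of the first kind, which produces the term $c\sqrt n$. Levels that miss all large faces cost only $O(\ln n)$ in total.

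The general tools here are classical. The energy bound is a form of Moser's logarithmic estimate \cite{Mos}, or of the ground state representation on graphs \cite{KPP}. Weights on cutsets and averages over random paths come from the theory of extremal length \cite{Duf,LP}. Bounding the length of a circuit around a cluster, and extracting $\sqrt n$ from its outer perimeter, are ideas of \cite[Section 7]{CPZ}, where they are carried out by different means.

\subsection{Organization of the paper}
Section \ref{sec:pre} collects notation and the quoted estimates. Section \ref{sec:upper} proves the upper bounds. Section \ref{sec:lower} derives the lower bounds from three statements, which are proved in Sections \ref{sec:diam}, \ref{sec:harnack} and \ref{sec:removal}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation for graphs}
We write $v\sim w$ for adjacency, $B_z(r):=\{v\in V:|v-z|\le r\}$ for Euclidean balls, and $B(r):=B_{\0}(r)$. The regular polygons into which $\G$ divides the plane are called \emph{tiles}. For finite $A\subset V$, let $\Omega_A$ be the infinite component of the subgraph induced on $V\setminus A$. It contains all but finitely many vertices, and every edge leaving it ends in $A$.

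Let $d$ be the degree of $\G$, and let $\alpha>1$ solve $\alpha+\alpha^{-1}=d$. Put $\nu:=2,1,3$ for $\Z^2,\Tri,\Hex$ respectively. Then $\lambda:=\lambda(\G)$ satisfies
\begin{equation}\label{eq:lambda}
\lambda=\alpha^\nu\qquad\text{and}\qquad\ln\lambda>1.7.
\end{equation}
Moreover, $(d-2)\nu$ equals $d$ on $\Z^2$ and $\Hex$, and equals $4$ on $\Tri$.

\subsection{Properties of the random walk}
For a finite set $A\ni\0$, define
\[
u_A(x):=\Prob_x(S_{\tau_A}=\0).
\]
This function is harmonic off $A$ and tends to $\Hm_A(\0)$ at infinity. If $A\subset B(R)$, a walk from far away enters $B(R+1)$ at a vertex of $\Omega_A$, before hitting $A$. Hence
\begin{equation}\label{eq:min}
\Hm_A(\0)\ge\min\{u_A(y):\ y\in\Omega_A\cap B(R+1)\}.
\end{equation}
If $\0$ has a neighbor in $\Omega_A$, then $u_A>0$ on $\Omega_A$, and otherwise $u_A=0$ there. So $\Hm_A(\0)>0$ exactly when $\0$ has a neighbor in $\Omega_A$.

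The next two estimates are standard. They are stated in \cite{CS} for isoradial graphs, a class that includes our three lattices with the simple random walk.

\begin{lemma}[{\cite{Ken}; see \cite[Theorem 2.5]{CS}}]\label{lem:kernel}
For each $z\in V$ there is a function $a_z:V\to\mathbb{R}$, harmonic off $z$, such that $a_z(x)=\ln(|x-z|\vee1)+O(1)$ uniformly in $x$ and $z$.
\end{lemma}

\begin{lemma}[{\cite[Proposition 2.7]{CS}}]\label{lem:disc}
There is a constant $\delta\in(0,\frac14)$ such that the following holds for all large enough $R$. If $h:V\to[0,\infty)$ is harmonic on $\{x:|x-z|<R\}$, then $0.9\,h(z)\le h\le1.1\,h(z)$ on $B_z(2\delta R)$.
\end{lemma}

\section{Proof of the upper bounds in Theorem \ref{thm}}\label{sec:upper}

We first construct the tunnel, and then estimate the probability of crossing it by the recursion used in \cite{CGH}.

\begin{lemma}\label{lem:tunnel}
For all large $n$ there are a set $A\in\mathcal{A}_n$ and an induced path $x_0=\0,x_1,\dots,x_l$ with $l\ge\nu n-C\sqrt n$, such that $x_1,\dots,x_l\notin A$ and every neighbor of $x_0,\dots,x_{l-1}$ off the path lies in $A$.
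\end{lemma}

\begin{proof}
In this proof we label the vertices by pairs $(i,j)$ of integers (column and row), with $\0=(0,0)$. The table gives the edges, a set $W$ of wall vertices, and a period $p$.
\begin{center}
\begin{tabular}{c|l|l|c}
$\G$ & $(i,j)$ is joined to & $(i,j)\in W$ when & $p$\\ \hline
$\Z^2$ & $(i,j+1)$, $(i+1,j+1)$ & $j\equiv0\pmod 3$ & $3$\\
$\Tri$ & $(i,j+1)$, $(i+1,j+1)$, $(i+1,j)$ & $j\equiv0\pmod 2$ & $2$\\
$\Hex$ & $(i+1,j)$, and $(i,j+1)$ if $i+j$ is even & $i\equiv2j\pmod 4$ & $2$
\end{tabular}
\end{center}
The $k$-th \emph{lane} is $L_k:=\{(i,j)\notin W:\ p(k-1)<j\le pk\}$. It is a staircase on $\Z^2$ and a straight line on $\Tri$. On $\Hex$ it consists of the translates, by multiples of $(4,0)$, of the path
\[
(0,2k-1),\ (1,2k-1),\ (1,2k),\ (2,2k),\ (3,2k),\ (3,2k-1),\ (4,2k-1).
\]
The following properties are read off from the table.
\begin{enumerate}
\item[(a)] Each lane induces a two-sided infinite path along which $i$ is monotone. No edge joins two different lanes.
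\item[(b)] If $4\mid i$, then $(i,pk)$ lies in $W$ and is adjacent to $L_k$, to $L_{k+1}$, and to no other lane.
\item[(c)] Any four consecutive columns contain $4p\nu/(\nu+1)$ vertices of $L_k$.
\end{enumerate}

Let $N$ be a positive multiple of $4$. Put $z_k:=(0,pk)$ for even $k$ and $z_k:=(N,pk)$ for odd $k$. Let $x_0,\dots,x_l$ be a shortest path from $z_0$ to $z_N$ in the subgraph induced on $\{z_0,\dots,z_N\}\cup L_1\cup\dots\cup L_N$. Being shortest, it is an induced path of $\G$. By (a) and (b) it passes through $z_0,L_1,z_1,\dots,L_N,z_N$ in this order, and follows $L_k$ from a neighbor of $z_{k-1}$ to a neighbor of $z_k$. By (c),
\[
l\ge\frac{p\nu}{\nu+1}N^2-CN.
\]
Let $A$ consist of $\0$ and all neighbors of $x_0,\dots,x_{l-1}$ off the path. Both $A$ and the path lie in $[-2,N+2]\times[-1,pN+1]$, so
\[
|A|\le(N+5)(pN+3)-l\le\frac{p}{\nu+1}N^2+CN.
\]
Take the largest $N$ for which the right-hand side is at most $n$. Then $l\ge\nu n-C\sqrt n$. Add vertices from negative rows to $A$ until $|A|=n$. By (a) and (b), the infinite lane $L_{N+1}$ is disjoint from $A$ and adjacent to $x_l$. Thus $x_1\in\Omega_A$, and $A\in\mathcal{A}_n$.
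\end{proof}

Take $A$ and the path from Lemma \ref{lem:tunnel}, and put $u_i:=u_A(x_i)$. A walk started outside $\{x_0,\dots,x_{l-1}\}$ must visit $x_{l-1}$ if it is to hit $A$ first at $\0$. Hence $\Hm_A(\0)\le u_{l-1}$ and $u_l\le u_{l-1}$. For $1\le i\le l-1$ we have $du_i=u_{i-1}+u_{i+1}$, which can be written as
\[
u_{i-1}-\alpha^{-1}u_i=\alpha(u_i-\alpha^{-1}u_{i+1}).
\]
Therefore
\[
1\ge u_0-\alpha^{-1}u_1=\alpha^{l-1}(u_{l-1}-\alpha^{-1}u_l)\ge\alpha^{l-1}(1-\alpha^{-1})\,\Hm_A(\0).
\]
It follows that $\mathcal{M}_n(\G)\le C\alpha^{-l}\le\lambda^{-n+C\sqrt n}$. \qed

\section{Proof of the lower bounds in Theorem \ref{thm}}\label{sec:lower}

We state the three ingredients as they are needed, and prove them in the remaining sections. Fix $A\in\mathcal{A}_n$ with $n\ge2$.

\textbf{Step 1: remove the vertices surrounded by a gap.}

\begin{lemma}\label{lem:removal}
There is a constant $K\ge2$ with the following property. Let $D\subset V$ be finite, let $\0,z\in D$, and let $1\le r\le|z|/K$. If no $w\in D$ satisfies $r<|w-z|<Kr$, then
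\[
\Hm_D(\0)\ge\tfrac14\,\Hm_{D\setminus\{z\}}(\0).
\]
\end{lemma}

\begin{definition}
A finite set $D\ni\0$ is \emph{gapless} if, for every $z\in D$ and every $r$ with $1\le r\le|z|/K$, some $w\in D$ satisfies $r<|w-z|<Kr$.
\end{definition}

\begin{lemma}\label{lem:diam}
Every gapless set $D$ lies in $B\big((2|D|)^{C_2}\big)$, where $C_2:=\log_2(3K)$.
\end{lemma}

Starting from $A$, delete vertices one at a time for as long as Lemma \ref{lem:removal} applies. The origin is never deleted. We end with a gapless set $A'$, of cardinality $k$ say, and
\begin{equation}\label{eq:step1}
\Hm_A(\0)\ge4^{-(n-k)}\,\Hm_{A'}(\0),\qquad A'\subset B\big((2n)^{C_2}\big).
\end{equation}

\textbf{Step 2: compare the values of $u_{A'}$.} The next proposition is the main estimate of the paper.

\begin{proposition}\label{prop:harnack}
There are constants $c_2,C_3>0$ with the following property. Let $D\subset V$ be finite, and let $u:V\to[0,\infty)$ be positive and harmonic on $\Omega_D$. Then for all $x,y\in\Omega_D$,
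\[
\ln\frac{u(x)}{u(y)}\le|D|\ln\lambda-c_2\sqrt{|D|}+C_3\ln(2+|x-y|).
\]
\end{proposition}

The origin has a neighbor $x\in\Omega_A\subset\Omega_{A'}$, and $u_{A'}(x)\ge1/d$. By \eqref{eq:min} and \eqref{eq:step1}, there is $y\in\Omega_{A'}$ with $|y|\le(2n)^{C_2}+1$ and $u_{A'}(y)\le\Hm_{A'}(\0)$. Proposition \ref{prop:harnack} gives
\begin{equation}\label{eq:step2}
-\ln\Hm_{A'}(\0)\le k\ln\lambda-c_2\sqrt k+C\ln n.
\end{equation}

\textbf{Step 3: conclusion.} By \eqref{eq:lambda}, $\ln4\le\ln\lambda-0.3$. Also $(n-k)+\sqrt k\ge\sqrt n$. So \eqref{eq:step1} and \eqref{eq:step2} yield
\begin{align*}
-\ln\Hm_A(\0)&\le n\ln\lambda-0.3(n-k)-c_2\sqrt k+C\ln n\\
&\le n\ln\lambda-(c_2\wedge0.3)\sqrt n+C\ln n.
\end{align*}
For large $n$, this is the lower bound of Theorem \ref{thm}. \qed

\section{Diameter of a gapless set}\label{sec:diam}

The following doubling argument is the usual proof that uniformly perfect sets have positive dimension; compare \cite{JV}.

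\begin{proof}[Proof of Lemma \ref{lem:diam}]
Put $\Lambda:=3K$. We show by induction on $j\ge0$ that
\[
z\in D\ \text{ and }\ |z|\ge\Lambda^j\quad\Longrightarrow\quad|D\cap B_z(\Lambda^j)|\ge2^j.
\]
This is clear for $j=0$. For $j\ge1$, the definition with $r=2\Lambda^{j-1}$ gives $w\in D$ with $2\Lambda^{j-1}<|w-z|<\frac23\Lambda^j$. In particular $|w|\ge\Lambda^{j-1}$. The balls $B_z(\Lambda^{j-1})$ and $B_w(\Lambda^{j-1})$ are disjoint subsets of $B_z(\Lambda^j)$, and each contains at least $2^{j-1}$ points of $D$. This completes the induction.

Now choose $j$ with $|D|<2^j\le2|D|$. Then every $z\in D$ satisfies $|z|<\Lambda^j\le(2|D|)^{C_2}$.
\end{proof}

\section{A Harnack inequality outside a finite set}\label{sec:harnack}

In this section we prove Proposition \ref{prop:harnack}. Write $\Omega:=\Omega_D$. Let $E$ be the set of edges with both ends in $\Omega$. An edge from $\Omega$ to $D$ is called a \emph{spoke}, and $m$ denotes the number of spokes.

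\subsection{The energy estimate}
For $e=\{v,w\}\in E$ put $s(e):=|\ln u(v)-\ln u(w)|$. Let $\phi(s):=2\cosh s-2$, so that $\phi(s)\ge s^2$.

\begin{lemma}\label{lem:energy}
We have $\sum_{e\in E}\phi(s(e))\le m$.
\end{lemma}

\begin{proof}
For each $v\in\Omega$, harmonicity gives $\sum_{w\in\Omega:\,w\sim v}u(w)/u(v)\le d$. Multiply by $\eta(v)^2$, where $\eta:V\to[0,1]$ has finite support, and sum over $v\in\Omega$:
\[
\sum_{\{v,w\}\in E}\Big(\eta(v)^2\frac{u(w)}{u(v)}+\eta(w)^2\frac{u(v)}{u(w)}\Big)\le d\sum_{v\in\Omega}\eta(v)^2\le m+\sum_{\{v,w\}\in E}\big(\eta(v)^2+\eta(w)^2\big).
\]
Subtracting $2\eta(v)\eta(w)$ for each edge, we get
\[
\sum_{\{v,w\}\in E}\bigg(\eta(v)\sqrt{\frac{u(w)}{u(v)}}-\eta(w)\sqrt{\frac{u(v)}{u(w)}}\,\bigg)^2\le m+\sum_{\{v,w\}\in E}\big(\eta(v)-\eta(w)\big)^2.
\]
Take $\eta(v)=\big(1-\ln(1+|v|)/\ln N\big)\vee0$ and let $N\to\infty$. The sum on the right is $O(1/\ln N)$, and the term of an edge $e$ on the left tends to $\phi(s(e))$. Fatou's lemma finishes the proof.
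\end{proof}

\subsection{Faces}
Regard $\Omega$ as a plane graph, and consider its faces. All but finitely many of them are single tiles, and the closure of each is a finite union of tiles. Since $\Omega$ is connected, each face $f$ is an open topological disc bounded by one closed walk in $\Omega$. This \emph{boundary walk} traverses an edge once for each side of that edge on which $f$ lies. We use the following notation:
\begin{itemize}
\item $n_f:=|D\cap f|$, and $m_f$ is the number of spokes that end in $D\cap f$;
\item $\ell_f$ is the length of the boundary walk, and $q_f$ is the number of edges that it traverses exactly once.
\end{itemize}
Thus $\sum_fn_f=|D|$, $\sum_fm_f=m$ and $m_f\le dn_f$.

\begin{lemma}\label{lem:face}
Every face $f$ satisfies
\[
(1)\ \ \ell_f=\frac{2(m_f+d)}{d-2},\qquad(2)\ \ m_f\le(d-2)\nu n_f+2,\qquad(3)\ \ q_f\ge c\sqrt{n_f}.
\]
\end{lemma}

\begin{proof}
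(1) The boundary walk has $\ell_f$ corners, and their interior angles add up to $(\ell_f-2)\pi$. (If the walk is not simple, push it slightly into $f$ to see this; a dead end is a corner of angle $2\pi$.) The spokes cut these angles into $\ell_f+m_f$ angles of tiles, each equal to $2\pi/d$. Hence $2(\ell_f+m_f)=d(\ell_f-2)$.

(2) On $\Z^2$ and $\Hex$ this follows from $m_f\le dn_f$. On $\Tri$, a corner with $j$ spokes gives at least $j-1$ triangles with one vertex at that corner and two in $D\cap f$. There are thus at least $m_f-\ell_f$ such triangles, and $D\cap f$ spans at least $(m_f-\ell_f)/2$ edges. Summing degrees over $D\cap f$ gives $6n_f\ge m_f+(m_f-\ell_f)$. Since $\ell_f=m_f/2+3$ by (1), this says that $m_f\le4n_f+2$.

(3) The closure of $f$ contains all tiles that meet $D\cap f$, so its area is at least $cn_f$. Its boundary consists of the $q_f$ edges that have $f$ on exactly one side. Apply the isoperimetric inequality in the plane.
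\end{proof}

\subsection{Proof of Proposition \ref{prop:harnack}}
Put $\beta:=(\alpha-\alpha^{-1})^{-1}=(d^2-4)^{-1/2}$, and define the \emph{cost} of a weight $\omega\ge0$ by
\[
\psi(\omega):=\max_{s\ge0}\,[\omega s-\beta\phi(s)].
\]
Then
\begin{equation}\label{eq:psi}
0\le\psi(\omega)\le\frac{\omega^2}{4\beta},\qquad\psi(1)=\ln\alpha-(d-2)\beta,\qquad\varepsilon:=\tfrac12\psi(1)-\psi(\tfrac12)>0.
\end{equation}
The first statement follows from $\phi(s)\ge s^2$. The second holds because $\beta\phi'(\ln\alpha)=1$ and $\phi(\ln\alpha)=d-2$. For the third, note that $2\psi(\frac12)=\max_s[s-2\beta\phi(s)]$, and that this maximum is attained at a point where $\phi>0$.

For a face $f$ and $e\in E$, let $\omega_f(e)\in\{0,\frac12,1\}$ be half the number of times that the boundary walk of $f$ traverses $e$.

\begin{lemma}\label{lem:cost}
There are constants $c_2>0$ and $M\in\mathbb{N}$ such that every face $f$ satisfies
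\[
\beta m_f+\mathbf{1}_{n_f\ge M}\sum_{e\in E}\psi(\omega_f(e))\le n_f\ln\lambda-c_2\sqrt{n_f}.
\]
\end{lemma}

\begin{proof}
The walk traverses $q_f$ edges once and $(\ell_f-q_f)/2$ edges twice. By \eqref{eq:psi} and Lemma \ref{lem:face},
\begin{align*}
\beta m_f+\sum_{e\in E}\psi(\omega_f(e))&=\beta m_f+\frac{\ell_f}{2}\psi(1)-\varepsilon q_f\\
&=\frac{m_f\ln\alpha+d\psi(1)}{d-2}-\varepsilon q_f\ \le\ n_f\ln\lambda+C-c\sqrt{n_f}.
\end{align*}
Choose $M\ge1$ with $C\le\frac c2\sqrt M$. This settles the case $n_f\ge M$. In the other case we use $\beta d\le3/\sqrt5<1.5$ and \eqref{eq:lambda}, which give $\beta m_f\le1.5\,n_f\le n_f\ln\lambda-0.2\sqrt{n_f}$.
\end{proof}

Call $f$ \emph{large} if $n_f\ge M$, and \emph{small} otherwise. By Lemma \ref{lem:face}(1), a small face has $\ell_f\le6(n_f+1)\le6M$, so its diameter is at most $6M$.

\begin{proof}[Proof of Proposition \ref{prop:harnack}]
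We may assume $u(x)>u(y)$, since the right-hand side of the proposition is nonnegative by Lemma \ref{lem:cost}.

\textbf{Step 1: choose the weights.} Let $\zeta$ be a uniform point of the segment of length $|x-y|$ that is perpendicular to $[x,y]$ and has the same midpoint. Let $\gamma$ be the broken line $[x,\zeta]\cup[\zeta,y]$ in the plane. For $e\in E$, let $\theta(e)$ be the probability that $\gamma$ comes within distance $6M$ of $e$.

The direction of $[x,\zeta]$ has bounded density. So this segment comes within $6M$ of $e$ with probability at most $C/(1+\operatorname{dist}(e,x))$, and it never does if $\operatorname{dist}(e,x)>|x-y|+6M$. The same holds for $[\zeta,y]$, with $y$ in place of $x$. By \eqref{eq:psi},
\begin{equation}\label{eq:theta}
\sum_{e\in E}\psi(\theta(e))\le C\sum_{e\in E}\theta(e)^2\le C_3\ln(2+|x-y|).
\end{equation}
Define $\omega(e)$ as the maximum of $\theta(e)$ and the numbers $\omega_f(e)$ over all large faces $f$.

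\textbf{Step 2: every level is crossed by weight at least one.} Fix $t$ with $\ln u(y)<t<\ln u(x)$. Color $v\in\Omega$ red if $\ln u(v)>t$, and blue otherwise. Let $E_t\subset E$ be the set of edges whose ends have different colors. We claim that
\begin{equation}\label{eq:level}
\sum_{e\in E_t}\omega(e)\ge1.
\end{equation}
Call a face \emph{mixed} if its boundary walk contains an edge of $E_t$. If some large face $f$ is mixed, then its boundary walk, being closed, changes color at least twice. So $\sum_{e\in E_t}\omega_f(e)\ge1$, and \eqref{eq:level} holds.

Suppose instead that all mixed faces are small. The curve $\gamma$ meets the closure of a mixed face. Indeed, $\gamma$ is covered by the finitely many closed faces that it meets, and two closed faces that intersect share a vertex of $\Omega$. If none of these faces were mixed, then by the connectedness of $\gamma$ their boundaries would all have the same color, whereas $x$ is red and $y$ is blue. Consequently $\gamma$ always comes within $6M$ of an edge of $E_t$. The union bound gives $\sum_{e\in E_t}\theta(e)\ge1$, and again \eqref{eq:level} holds.

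\textbf{Step 3: integrate over the levels.} An edge $e$ belongs to $E_t$ for a set of $t$ of length at most $s(e)$. Integrating \eqref{eq:level}, and using the definition of $\psi$ and Lemma \ref{lem:energy}, we obtain
\[
\ln\frac{u(x)}{u(y)}\le\sum_{e\in E}\omega(e)s(e)\le\sum_{e\in E}\big[\beta\phi(s(e))+\psi(\omega(e))\big]\le\beta m+\sum_{e\in E}\psi(\omega(e)).
\]
Since $\psi\ge0$, we have $\psi(\omega(e))\le\psi(\theta(e))+\sum_{f\text{ large}}\psi(\omega_f(e))$. By \eqref{eq:theta} and Lemma \ref{lem:cost},
\[
\ln\frac{u(x)}{u(y)}\le\sum_f\big(n_f\ln\lambda-c_2\sqrt{n_f}\big)+C_3\ln(2+|x-y|).
\]
Finally, $\sum_fn_f=|D|$ and $\sum_f\sqrt{n_f}\ge\sqrt{|D|}$.
\end{proof}

\section{Removal of one vertex}\label{sec:removal}

\begin{proof}[Proof of Lemma \ref{lem:removal}]
Put $u:=u_{D\setminus\{z\}}$ and $g(x):=\Prob_x(S_{\tau_D}=z)$. By the strong Markov property, $u_D=u-u(z)g$. So it suffices to prove that
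\begin{equation}\label{eq:goal}
u(z)g(x)\le\tfrac34u(x)
\end{equation}
for all $x$ far from $z$.

Among the points of $D$ at distance more than $r$ from $z$, let $y$ be one closest to $z$, and put $R:=|y-z|$. The origin is one of these points, so $K\le Kr\le R\le|z|$. With $\delta$ from Lemma \ref{lem:disc}, define
\[
U:=\{x:|x-z|<R\},\qquad F:=B_z(R/K),\qquad\Gamma:=B_z(\delta R+1)\setminus B_z(\delta R).
\]
Then $\0\notin U$ and $D\cap U\subset F$. We take $K>1/\delta$, so that $F$ and $\Gamma$ are disjoint subsets of $B_z(2\delta R)$. A walk from outside $U$ must visit $\Gamma$ before $z$. Hence for $x\notin U$,
\[
g(x)=\Ex_x\big[g(S_{\tau_\Gamma});\tau_\Gamma<\tau_D\big]\quad\text{and}\quad u(x)\ge\Ex_x\big[u(S_{\tau_\Gamma});\tau_\Gamma<\tau_D\big].
\]
It is therefore enough to prove \eqref{eq:goal} for $x\in\Gamma$. Fix such an $x$, and let $\sigma$ be the exit time from $U$.

We apply optional stopping twice, using Lemma \ref{lem:kernel}. The function $a_z$, stopped at $\tau_F\wedge\sigma$, gives
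\[
\ln(\delta R)\le\ln R-\Prob_x(\tau_F<\sigma)\ln K+O(1).
\]
The bounded function $a_y-a_z$ equals $\ln R+O(1)$ at $z$, $-\ln R+O(1)$ at $y$, and $O(1)$ at $x$. Stopping it at $\tau_{\{y,z\}}$ gives
\[
\big(2\Prob_x(\tau_{\{z\}}<\tau_{\{y\}})-1\big)\ln R=O(1).
\]
The error terms do not depend on $K$, and $R\ge K$. So if $K$ is large enough, then
\begin{equation}\label{eq:two}
\Prob_x(\tau_F<\sigma)\le0.05\qquad\text{and}\qquad g(x)\le\Prob_x(\tau_{\{z\}}<\tau_{\{y\}})\le0.6.
\end{equation}

The function $h(v):=\Ex_v[u(S_\sigma)]$ is nonnegative and harmonic on $U$. Since $\0\notin U$, for $v\in U$ we have
\[
u(v)=\Ex_v\big[u(S_\sigma);\sigma\le\tau_{D\setminus\{z\}}\big].
\]
In particular $u(z)\le h(z)$. Moreover, by $D\cap U\subset F$, Lemma \ref{lem:disc} and \eqref{eq:two},
\[
u(x)\ge h(x)-\Prob_x(\tau_F<\sigma)\max_Fh\ge(0.9-0.05\cdot1.1)\,h(z)\ge0.8\,u(z).
\]
Together with $g(x)\le0.6$, this proves \eqref{eq:goal}.
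\end{proof}

\end{document}
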